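# The Brauer group of an involution surface bundle, from its generic fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kresch and Tschinkel computed the unramified Brauer group of a simple involution surface bundle over a rational surface by analysing its degenerate fibres. We give a short proof of their theorem that uses only the generic fibre. A Brauer class on the base becomes unramified on the bundle exactly when it is locally a sum of corestrictions of the class defining the bundle.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $\neq 2$, $S$ is a smooth connected projective surface over $k$, and $K=k(S)$. A *curve* on a surface is irreducible, and is identified with its generic point and with its valuation.

An involution surface over $K$ is a form of $\mathbb P^1\times\mathbb P^1$. Equivalently, it is the Weil restriction
$$W=R_{L/K}\,C$$
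of a smooth conic $C$ over a quadratic étale $K$-algebra $L$. Let $\beta\in\operatorname{Br}(L)[2]$ be the class of $C$, let $\psi\colon T\to S$ be the normalization of $S$ in $L$, and put $F=K(W)$.

A class in $\operatorname{Br}(F)$ of order invertible in $k$ is *unramified* if its residue vanishes at every divisorial valuation of $F/k$. The unramified classes killed by $2$ form the group $H^2_{nr}(F/k)$.

### Known results

The subject begins with Artin–Mumford [AM] and the valuation-theoretic method of Colliot-Thélène–Ojanguren [CTO]. Over a rational surface, formulas for the unramified Brauer group are due to Colliot-Thélène for conic bundles and to Pirutka for quadric surface bundles. Both appear in [P1]. Kresch and Tschinkel [KT, Theorem 6] extended them to involution surface bundles, using the models they constructed in [KT0]. I know of no other proof of their theorem. Pirutka [P2] later introduced the subgroup of unramified classes that vanish locally over the base, and computed it for many cubic surface bundles.

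### The theorem of Kresch and Tschinkel

Let $S$ be rational, and let $X\to S$ be a simple involution surface bundle whose associated conic bundle is standard. Of this hypothesis we need only the following data (see [KT, §§2, 4]).

- The generic fibre is $X_K=W$, so $k(X)=F$.
- There is a simple normal crossing divisor $D=D_1\cup D_2\cup D_3\cup D_4$ on $S$, whose four parts are said to have Types I, II, III, IV. The cover $\psi$ is branched along $D_1\cup D_3$, which is smooth and disjoint from $D_4$.
- Each component of $D_4$ splits in $T$, and one of its two lifts is *marked*.
- $C$ is the generic fibre of a standard conic bundle over $T$. Its discriminant $\Delta$ is the union of $\psi^{-1}(D_2\cup D_3)$ and the marked curves.

Singular points of $D$ are labelled by the types of their two branches. A point of type (IV,IV) is labelled (IV,IV)′ if the marked curves meet above it, and (IV,IV)″ otherwise.

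For each connected component $T_i$ of $T$, put $\gamma_i=\operatorname{cor}_{k(T_i)/K}\beta$. Define four $\mathbb F_2$-vector spaces by their bases.

| Space | Basis |
|---|---|
| $\mathcal P$ | the components $c$ of $\Delta$, that is, the curves on $T$ with $\partial_c\beta\ne0$ |
| $\mathcal Q$ | the curves $v\subset\psi(\Delta)$ with $\partial_v(\operatorname{cor}_{L/K}\beta)=0$ |
| $\mathcal R$ | the points of types (II,II), (III,II), (IV,II), (IV,IV)′ |
| $\mathcal S$ | the indices $i$ with $\gamma_i\neq0$, omitting $i=2$ if $\gamma_2=\gamma_1$ |

The map $\mathcal S\to\mathcal P$ sends $i$ to the sum of the components of $\Delta$ on $T_i$. The map $\mathcal Q\to\mathcal P$ sends $v$ to the sum of the components of $\Delta$ above $v$.

The map $\mathcal P\to\mathcal R$ is that of [KT, Table 1]. It sends $c$ to the sum of the basis points $z$ lying on $v=\psi(c)$, with two provisos:

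- a point of type (II,II) is counted only if $v$ splits in $L$;
- a point of type (IV,II) is counted only if $c$ contains the point of the marked curve above $z$.

Finally, for any curve $c\subset T$ above $v\subset S$, put
$$\phi_c=\operatorname{cor}_{\kappa_c/\kappa_v}(\partial_c\beta)\in H^1(\kappa_v,\mathbb Z/2),$$
where $\kappa_c,\kappa_v$ are the residue fields. This equals $\partial_c\beta$ if $v$ is split or ramified, and $\partial_v(\operatorname{cor}_{L/K}\beta)$ if $v$ is inert. So the map
$$\Phi\colon\mathcal P\to\bigoplus_v H^1(\kappa_v,\mathbb Z/2),\qquad c\mapsto\phi_c,$$
is that of [KT, Table 2].

**Theorem 1** (Kresch–Tschinkel). *The maps $\mathcal S\to\mathcal P$ and $\mathcal Q\to\mathcal P$ are injective, their images meet trivially, and the composite $\mathcal Q\to\mathcal R$ is zero. When Brauer classes are represented by their residues, $\Phi$ identifies $\mathcal S$ with $\ker(\operatorname{Br}K\to\operatorname{Br}X_K)$, and identifies $\ker(\mathcal P/\mathcal Q\to\mathcal R)$ with the preimage of $H^2_{nr}(k(X)/k)$ in $\operatorname{Br}K$. The resulting sequence*
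$$0\to\mathcal S\to\ker(\mathcal P/\mathcal Q\to\mathcal R)\to H^2_{nr}(k(X)/k)\to0$$
*is exact.*

### What is new

For a field $M\supset K$, let
$$N(M)=\big\langle\, \operatorname{cor}_{M'/M}(\beta_{M'}) \;:\; M'\text{ a field factor of }L\otimes_KM \,\big\rangle\subset\operatorname{Br}(M)[2].$$
For a point $s\in S$, let $K_s$ be the fraction field of the henselization $\mathcal O^h_{S,s}$. We deduce Theorem 1 from the following criterion. It involves no model of $W$, and $S$ need not be rational.

**Theorem 2.** *Suppose that $\psi$ and $\beta$ are unramified over the complement of a simple normal crossing divisor $D\subset S$. For $\alpha\in\operatorname{Br}(K)$ of order invertible in $k$, the following are equivalent:*

1. *$\alpha_F$ is unramified;*
2. *$\alpha_{K_v}\in N(K_v)$ for every curve $v\subset S$;*
3. *$\alpha_{K_s}\in N(K_s)$ for every non-generic point $s\in S$.*

This is a model-free form of [KT, Corollary 5]. The contribution is its proof, which replaces the two main steps of [KT].

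**Along curves**, [KT, Proposition 3] determines the components of each type of degenerate fibre and their fields of definition. This rests on the construction of models in [KT0] by root stacks, blow-ups and contractions. We use only that $W$ becomes rational over any field that splits $\beta$, and test $\alpha$ against a Gauss valuation.

**At closed points**, [KT, Proposition 4] goes through six étale local models. We give one argument for all closed points: the condition at a point follows from the condition along a single curve through it.

The degeneration types appear only at the end, to match our answer with the table in the statement. No lemma of [KT] or [KT0] is used.

Several ingredients are borrowed. The implication (3)⇒(1) is the standard argument of [CTO], [P1] and [KT], and (3) is essentially the local vanishing condition of [P2]. Testing one Galois element at a time is in the spirit of Bogomolov's bicyclic criterion [B]. Comparing a point and a curve inside the field of a branch is familiar from field patching [HHK].

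## 2. Standard facts

Fix an even integer $n$, invertible in $k$, that kills the classes under discussion. Fix also a primitive $n$-th root of unity. For a field $\kappa\supset k$ with absolute Galois group $G_\kappa$, write
$$H^1(\kappa)=\operatorname{Hom}_{\rm cont}(G_\kappa,\tfrac1n\mathbb Z/\mathbb Z)\cong\kappa^\times/\kappa^{\times n}.$$
Corestriction is composition with the transfer in the first description, and the norm in the second. All valuations are trivial on $k$.

**(A) Residues** ([CTS, §1.4], [R, §1]). A discretely valued field $M$ with residue field $\kappa$ has a residue map $\partial\colon\operatorname{Br}(M)[n]\to H^1(\kappa)$. In an extension with ramification index $e$, we have $\partial\circ\operatorname{res}=e\cdot\operatorname{res}\circ\,\partial$. In a quadratic extension, we have $\partial_v\circ\operatorname{cor}=\sum_{c\mid v}\operatorname{cor}\circ\,\partial_c$.

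If $M$ is henselian, the kernel of $\partial$ is $\operatorname{Br}(\kappa)[n]$. By Tsen's theorem, $\partial$ is then injective whenever $\kappa$ has transcendence degree $1$ over $k$.

**(B) Purity and reciprocity** ([CTS, Chapter 3], [AM, §3]). The Brauer group of a smooth variety $Y$ embeds in that of its function field. Its $n$-torsion consists of the $n$-torsion classes with no residue at any prime divisor. If $Y$ is a surface over $k$, then
$$0\to\operatorname{Br}(Y)[n]\to\operatorname{Br}(k(Y))[n]\xrightarrow{\ \partial\ }\bigoplus_{\text{curves }v}H^1(\kappa_v)\xrightarrow{\ \operatorname{div}\ }\bigoplus_{\text{closed points}}\mathbb Z/n$$
is a complex. By passage to the limit, these statements also hold for $Y=\operatorname{Spec}\mathcal O^h_{S,z}$ with $z$ closed, and there $\operatorname{Br}(Y)=\operatorname{Br}(k)=0$. If $Y$ is a projective rational surface, then $\operatorname{Br}(Y)=0$ and the complex is exact [AM, Theorem 1].

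**(C) Base change.** Corestriction commutes with base change, so restriction maps $N(M)$ into $N(E)$ whenever $K\subset M\subset E$. Suppose that $E\supset K$ is complete for a discrete valuation with centre $s\in S$. Then $\mathcal O_{S,s}\to\mathcal O_E$ extends to the henselization, so $K_s\subset E$. In particular,
$$\alpha_{K_s}\in N(K_s)\ \Longrightarrow\ \alpha_E\in N(E).$$

## 3. Proof of Theorem 2

### (1)⇒(2)

Fix a curve $v$, and put $G=G_{\kappa_v}$ and $\chi=\partial_v\alpha$. By (A), the residue map is injective on $\operatorname{Br}(K_v)[n]$, and it carries $N(K_v)$ onto the span of the $\phi_c$ with $c\mid v$. So condition (2) at $v$ is equivalent to
$$\chi\in\langle\phi_c : c\mid v\rangle. \tag{2$'$}$$

**Test.** *Let $M/K_v$ be a separable algebraic extension with finite ramification index. If $\beta$ has zero residue on each factor of $L\otimes_KM$, then $\alpha_M$ has zero residue.*

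Indeed, $\beta$ then vanishes over $L\otimes_KM$ by (A). So $W_M$ is the Weil restriction of $\mathbb P^1$, which contains $\mathbb A^2_M$. Thus $M(W)=M(u_1,u_2)$, and this field is algebraic over $F$.

Give it the Gauss valuation, which has ramification index $1$ over $M$ and residue field $\kappa_M(u_1,u_2)$. Its restriction to $F$ is discrete, with residue field of transcendence degree $3$ over $k$, and so is divisorial. By (1) and (A), the residue of $\alpha_M$ dies in $\kappa_M(u_1,u_2)$. Since $H^1(\kappa_M)\to H^1(\kappa_M(u_1,u_2))$ is injective, that residue is zero. This proves the Test.

*Suppose $v$ is not inert.* Then $\kappa_c=\kappa_v$ and $\phi_c=\partial_c\beta$ for all $c\mid v$. Apply the Test to the unramified extension of $K_v$ cut out by these characters. It shows that $\chi$ vanishes on $\bigcap_c\ker\phi_c$, which gives (2′).

*Suppose $v$ is inert,* with $c$ the curve above it. Put $H=G_{\kappa_c}$, a subgroup of index $2$ in $G$, and fix $\sigma\in G\setminus H$. The characters $\theta=\partial_c\beta$ of $H$ and $\phi=\phi_c$ of $G$ take values in $\{0,\frac12\}$. The transfer formula reads
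$$\phi(g)=\theta(g^2)\quad(g\notin H),\qquad \phi(g)=\theta(g)+\theta(\sigma g\sigma^{-1})\quad(g\in H).$$

First apply the Test to $M=K_v(\sqrt t)$, where $t$ is a uniformizer. This extension doubles the residues of both $\alpha$ and $\beta$. Since $2\theta=0$, we get $2\chi=0$.

Next take $g\in G$, and let $M/K_v$ be the unramified extension whose residue field is the fixed field of $g$. If $g\notin H$, then $L\otimes_KM$ is a field, and the residue of $\beta$ there vanishes exactly when $\theta(g^2)=0$. If $g\in H$, then $L\otimes_KM=M\times M$, and the two residues vanish exactly when $\theta(g)=\theta(\sigma g\sigma^{-1})=0$. The Test therefore gives
$$\chi(g)=0\quad\text{for every } g\in\ker\phi \text{ such that } g\notin H \text{ or } \theta(g)=0. \tag{$*$}$$

Any remaining $g\in\ker\phi$ lies in $H$ and has $\theta(g)=\frac12$.

- If $\phi(\sigma)=0$, then $(*)$ applies to $\sigma$ and to $\sigma g$, so $\chi(g)=0$.
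- Otherwise $\theta(\sigma^2)=\frac12$. Then $(*)$ applies to $\sigma^2g$, and $\chi(g)=\chi(\sigma^2g)=0$ because $2\chi=0$.

So $\chi$ vanishes on $\ker\phi$, which gives (2′).

### (2)⇒(3)

Let $z\in S$ be a closed point. Choose local parameters $x,y\in\mathcal O_{S,z}$ such that $D\subset\{xy=0\}$ near $z$. Put $A=\mathcal O^h_{S,z}$, and let $E$ be the completion of $K_z$ at the prime $(x)$. Condition (2) for the curve $x=0$, together with (C), gives $\alpha_E\in N(E)$.

The ring $A$ is factorial, its units are squares, and $L$ is unramified outside $D$. Hence $L\otimes_KK_z=K_z[u]/(u^2-a)$ with $a\in\{1,x,y,xy\}$. None of $x,y,xy$ is a square in $E$, because $x$ is a uniformizer of $E$ and $y$ is a uniformizer of its residue field. So the factors of $L\otimes_KK_z$ remain fields over $E$, and $N(K_z)\to N(E)$ is onto. Choose $\nu\in N(K_z)$ such that
$$\gamma=\alpha_{K_z}-\nu$$
vanishes over $E$.

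We claim that $\gamma=0$. It has no residue outside $xy=0$: this holds for $\alpha$ by (2′) and for $\nu$ by (A). It has no residue at $(x)$, since $\gamma_E=0$. Its only possible residue therefore lies in $H^1(\operatorname{Frac}(A/y))$.

The map $\operatorname{div}$ is injective on this group, because the units of $A/y$ are $n$-th powers. Since $\operatorname{div}\partial\gamma=0$, this last residue vanishes too. By (B), $\gamma\in\operatorname{Br}(A)=0$. Thus $\alpha_{K_z}=\nu\in N(K_z)$.

### (3)⇒(1)

Let $w$ be any discrete valuation of $F/k$. If $w$ is trivial on $K$, then $\alpha_F$ extends to the valuation ring, so $\partial_w\alpha_F=0$.

Otherwise the centre of $w$ on $S$ is not the generic point. Let $E$ be the completion of $F$ at $w$. Then $\alpha_E\in N(E)$ by (3) and (C). The generic point of $W$ gives an element of $W(E)=C(L\otimes_KE)$, so $\beta$ vanishes over $L\otimes_KE$ and $N(E)=0$. Hence $\alpha_E=0$ and $\partial_w\alpha_F=0$. ∎

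## 4. Proof of Theorem 1

The following lemma is well known; see [CTKM, Proposition 5.3] and [KT, Proposition 2]. We include a proof.

**Lemma 3.** *The map $\operatorname{Br}(K)\to\operatorname{Br}(W)$ is onto, with kernel $N(K)$.*

*Proof.* Over a separable closure, $\overline W\cong\mathbb P^1\times\mathbb P^1$ has trivial Brauer group. The Hochschild–Serre spectral sequence gives an exact sequence
$$\operatorname{Pic}(\overline W)^{G_K}\xrightarrow{\ d\ }\operatorname{Br}(K)\to\operatorname{Br}(W)\to H^1(K,\operatorname{Pic}\overline W).$$
The group $\operatorname{Pic}\overline W$ is the permutation module on the two rulings. Hence its $H^1$ vanishes, and its invariants are generated by the orbit sums $\operatorname{cor}_{L'/K}(h)$. Here $L'$ is a factor of $L$, and $h$ is the class of a geometric fibre of the projection $W_{L'}\to C_{L'}$.

The map $d$ commutes with pullback and corestriction. For a conic, it sends the class of a geometric point to the Brauer class of the conic [CTS, §7.1]. So $d(h)=\beta_{L'}$, and the image of $d$ is $N(K)$. ∎

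Now assume the hypotheses of Theorem 1. Let $\mathcal U\subset\operatorname{Br}(K)$ be the preimage of $H^2_{nr}(F/k)$. By purity, $H^2_{nr}(F/k)\subset\operatorname{Br}(W)$. So Lemma 3 gives an exact sequence
$$0\to N(K)\to\mathcal U\to H^2_{nr}(F/k)\to0.$$
In particular $\mathcal U$ is killed by $4$, so Theorem 2 applies to its elements.

By Theorem 2 in the form (2′), a class $\alpha$ of order invertible in $k$ becomes unramified over $F$ if and only if $\partial\alpha\in\Phi(\mathcal P)$. Since $S$ is rational, $\partial$ is injective, so every such $\alpha$ is killed by $2$. Exactness of the complex in (B), with $n=2$, now gives
$$\partial\colon\ \mathcal U\ \xrightarrow{\ \sim\ }\ \Phi(\mathcal P)\cap\ker(\operatorname{div}). \tag{$**$}$$
It remains to express this in terms of $\mathcal Q$, $\mathcal S$ and $\mathcal R$.

**The kernel of $\Phi$ is $\mathcal Q$.** We may work above one curve $v\subset\psi(\Delta)$ at a time. One or two components of $\Delta$ lie above $v$. If there are two, then $v$ is split and each $\phi_c=\partial_c\beta$ is nonzero. In either case, the only possible nonzero element of the kernel is the sum of all these components. Its image under $\Phi$ is $\partial_v(\operatorname{cor}_{L/K}\beta)$, by (A). Thus $\mathcal Q$ maps isomorphically onto $\ker\Phi$.

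**The space $\mathcal S$ is $N(K)$.** The $\gamma_i$ indexed by the basis of $\mathcal S$ form a basis of $N(K)$. By (A), the composite of $\mathcal S\to\mathcal P$ with $\Phi$ sends $i$ to $\partial\gamma_i$. It is therefore an isomorphism onto $\partial N(K)$. Hence $\mathcal S\to\mathcal P$ is injective, and its image meets $\mathcal Q=\ker\Phi$ trivially.

**The map $\operatorname{div}\circ\,\Phi$ is $\mathcal P\to\mathcal R$.** At a point of $\Delta$, a standard conic bundle has the formal normal form $U^2=V^2+xZ^2$ or $U^2=xV^2+yZ^2$, according as $\Delta$ is $x=0$ or $xy=0$ (see [Pr, §3]). So $\operatorname{div}(\partial_c\beta)$ is the sum of the nodes of $\Delta$ on $c$. The divisor of a norm is the pushforward of the divisor, and therefore
$$\operatorname{div}\phi_c=\sum_{z'\in c\,\cap\,\Delta^{\rm sing}}\psi(z')\pmod 2 .$$
The nodes of $\Delta$ lie above singular points $z$ of $D$. For $z$ on $v=\psi(c)$, we count them from the description of $\Delta$ in §1.

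| Type of $z$ | Nodes of $\Delta$ above $z$ | Number of them on $c$ |
|---|---|---|
| (I,II), (IV,IV)″ | none | $0$ |
| (III,II), (IV,IV)′ | one | $1$ |
| (II,II) | two | $1$ if $v$ is split, $2$ if $v$ is inert |
| (IV,II) | one, on the marked curve | $1$ if $c$ contains it, otherwise $0$ |

Modulo $2$, the last column is the definition of $\mathcal P\to\mathcal R$.

It follows that $\mathcal Q=\ker\Phi$ maps to zero in $\mathcal R$, and that $\Phi$ identifies $\ker(\mathcal P/\mathcal Q\to\mathcal R)$ with the right side of $(**)$, hence with $\mathcal U$. Under this identification, $\mathcal S$ corresponds to $N(K)=\ker(\operatorname{Br}K\to\operatorname{Br}X_K)$. This proves every assertion of Theorem 1. ∎

## 5. Two remarks

**Classes of order four.** The proof also shows that, for rational $S$, every unramified class of order invertible in $k$ is killed by $2$. In [KT] this is derived from Proposition 3, which needs a small correction in the arXiv version. At an inert Type II curve, the fibre can be birational to $\mathbb A^2_\Lambda$ with $\Lambda/\kappa_v$ cyclic of degree $4$. A character of order $4$ then dies on the fibre. So with coefficients $\mathbb Z/4$, the kernel in that proposition has order $4$ rather than $2$. The Test with $M=K_v(\sqrt t)$ excludes such residues, and the statement of Theorem 1 is unaffected.

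**Fewer blow-ups.** Let $\Gamma\subset S$ be the image of the ramification curve of $\beta$. In Theorem 2, normal crossings are needed only at the singular points of $\Gamma$. Near any other closed point $z$, we can choose $y$ with $\Gamma\subset\{y=0\}$. The last paragraph of the proof of (2)⇒(3) then applies directly to $\alpha_{K_z}$ and shows that it is zero.

For example, consider the quadric surface bundle of [HPT]. Here $S=\mathbb P^2$ and $\beta=\alpha_L$ with $\alpha=(x_1/x_0,\,x_2/x_0)$. The cover $\psi$ is branched along a smooth conic tangent to the three coordinate lines. These lines split in $L$, so (2) holds, and the conic misses their intersection points. Hence $\alpha_F$ is unramified. It is nonzero because $N(K)=\langle2\alpha\rangle=0$. The six blow-ups used in [KT, §5] are not needed.
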